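\documentclass[reqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the topological ubiquity of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph $G$ is \emph{topologically ubiquitous} if every graph containing $n$ disjoint subdivisions of $G$ for each $n\in\N$ contains infinitely many disjoint subdivisions of $G$. Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and Teegen proved that trees of every cardinality have this property, which settled a question of Andreae.

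We give a short proof of their theorem. The only deep result it uses is Nash-Williams' theorem that rooted trees are well-quasi-ordered. It needs neither Laver's labelled version of that theorem nor singular compactness, and there is no induction on the size of the tree.
\end{abstract}

\maketitle

\section{Introduction}

Write $G\leq\Gamma$ if $G$ is a topological minor of $\Gamma$, and $\alpha G$ for the union of $\alpha$ disjoint graphs isomorphic to $G$. The graph $G$ is \emph{$\leq$-ubiquitous} if every graph $\Gamma$ that satisfies $nG\leq\Gamma$ for all $n\in\N$ also satisfies $\aleph_0G\leq\Gamma$. Ubiquity for the subgraph and minor relations is defined in the same way.

The subject begins with Halin, who proved that the ray \cite{H65} and the double ray \cite{H70} are ubiquitous. For subgraphs and topological minors, graphs that are not ubiquitous were found soon afterwards \cite{A77,L76,W76}. For minors, Andreae's \emph{Ubiquity Conjecture} \cite{A02} predicts that no such graph is connected and locally finite. It remains open; see \cite{A13,II,III} for partial results.

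Among trees, $\leq$-ubiquity was established by Halin \cite{H75} for maximum degree~$3$, and by Andreae \cite{A79} in the locally finite case. Andreae asked whether it holds for all trees, and Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and Teegen showed that it does.

\begin{theorem}[\cite{I}]\label{t:main}
All trees, of arbitrary cardinality, are $\leq$-ubiquitous.
\end{theorem}

Theirs is the only proof we know in this generality, although Krill \cite{K} has since obtained the rayless case from an Erd\H{o}s--P\'osa theorem. It handles countable subtrees by a recursion that repeatedly refines a family of subdivisions concentrated at an end of $\Gamma$. The recursion uses four lemmas on rerouting, and splits into two cases according to how many vertices dominate the end. Uncountable trees are then reached by induction on their cardinality, with an argument in the style of Shelah's singular compactness theorem \cite{S} at singular cardinals.

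Here we give a simpler proof of Theorem~\ref{t:main}. We first replace the tree by an equivalent one that is \emph{saturated}, which roughly means that almost every branch has many isomorphic siblings. As in \cite{I}, the main step is then to embed a countable subtree infinitely often in a \emph{suitable} way, that is, so that the image of each vertex is the root of some subdivision of the whole branch above that vertex. The following is the case of \cite[Theorem~1.2]{I} that we need.

\begin{theorem}\label{t:count}
Let $T$ be a saturated rooted tree and $S$ a countable subtree containing the root. If $nT\leq\Gamma$ for all $n\in\N$, then $\Gamma$ contains a suitable subdivision of $\aleph_0S$.
\end{theorem}

Three changes account for the simplification.
\begin{itemize}
\item One ultrafilter, fixed at the start, decides which branches of $T$ can be postponed. No family of subdivisions is ever refined.
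\item One linking lemma treats rays and dominating vertices alike. It reroutes $m$ subgraphs into $m$ out of any $m+1$ disjoint subdivisions and leaves the last one untouched. So the recursion has a single kind of step.
\item For a saturated tree, Theorem~\ref{t:main} follows from Theorem~\ref{t:count} by one greedy selection, in which $\aleph_1$ is the only uncountable cardinal that matters.
\end{itemize}

Several ideas are taken from \cite{I}: suitability, concentration, the use of extenders, embedding bounded branches all at once, the counting statement \eqref{e:count}, and the way Menger's theorem is applied in Lemma~\ref{l:link}. Thin families, and the cutting of a tree into finite pieces at self-similar vertices, go back to Andreae \cite{A79}. The minimal choice of paths in Lemma~\ref{l:link} is a standard device, found for instance in the proof of \cite[Theorem~3.5.2]{D}, and splitting a problem into components of size $\aleph_1$, as in Lemma~\ref{l:select}, is standard too. Everything is proved below except Nash-Williams' theorem, Menger's theorem for finite graphs, K\"onig's infinity lemma and the existence of ultrafilters.

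Section~\ref{s:prelim} fixes notation, and Section~\ref{s:wqo} draws two consequences from Nash-Williams' theorem. The ultrafilter is introduced in Section~\ref{s:conc} and the linking lemma in Section~\ref{s:link}. We prove Theorem~\ref{t:count} in Section~\ref{s:count} and deduce Theorem~\ref{t:main} in Section~\ref{s:select}.

\section{Preliminaries}\label{s:prelim}

Undefined terms are as in \cite{D}, and `disjoint' means vertex-disjoint.

\begin{definition}[Copies]
A \emph{copy} of a graph $G$ is a subdivision $H$ of $G$, together with its correspondence to $G$. For a vertex $v$ or a subgraph $G'$ of $G$, we write $H(v)$ or $H(G')$ for its counterpart in $H$.
\end{definition}

\begin{definition}[Branches]
Let $T$ be a tree with root $r$. The \emph{branch} $T_t$ is the subtree consisting of $t$ and the vertices above it, rooted at $t$. For $s\neq r$, let $s^-$ be the parent of $s$, and let $T_s^+$ be $T_s$ together with $s^-$ and the edge $s^-s$. A copy $J$ of $T_s^+$ has \emph{foot} $J(s^-)$, and its \emph{stem} is the path from $J(s^-)$ to $J(s)$.

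For rooted trees $A$ and $B$, a copy of $A$ in $B$ is \emph{rooted} if its lowest vertex corresponds to the root of $A$. We write $A\leq_rB$ if there is such a copy. This relation is transitive, and $T_u\leq_rT_t$ whenever $u\in T_t$.
\end{definition}

\begin{definition}[Twins]
Two vertices of $T$ are \emph{twins} if they have the same parent and their branches are isomorphic as rooted trees. This is an equivalence relation on $V(T)\setminus\{r\}$. A vertex is \emph{repeated} if its twin class is infinite, and \emph{abundant} if its twin class is uncountable. The tree $T$ is \emph{saturated} if, at each vertex, all but finitely many children are repeated and all but countably many are abundant.
\end{definition}

The vertices of $nT$ and $\aleph_0T$ inherit all notation and terminology from the corresponding vertices of $T$.

\begin{definition}[Suitability]
A copy $Q\subseteq\Gamma$ of a subforest $U$ of $T$ or of $\aleph_0T$ is \emph{suitable} if for every vertex $t$ of $U$ there is a copy $K\subseteq\Gamma$ of $T_t$ with $K(t)=Q(t)$.
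\end{definition}

\section{Well-quasi-orders and saturated trees}\label{s:wqo}

\begin{theorem}[Nash-Williams \cite{NW}]\label{t:NW}
For every infinite sequence $A_1,A_2,\dots$ of rooted trees, of any cardinalities, there are $i<j$ with $A_i\leq_rA_j$.
\end{theorem}

Our first application shows that it is enough to consider saturated trees.

\begin{lemma}[Saturation lemma]\label{l:sat}
For every rooted tree $T$ there is a saturated tree $T^*$ with $T\leq T^*\leq T$.
\end{lemma}

\begin{proof}
For $s\neq r$, let $\lambda(s)$ be the number of children $s'$ of $s^-$ with $T_s\leq_rT_{s'}$. For every vertex $t$ and every infinite cardinal $\kappa$,
\begin{equation}\label{e:count}
\text{fewer than $\kappa$ children $s$ of $t$ satisfy $\lambda(s)<\kappa$.}
\end{equation}
Otherwise we could pick such children $s_1,s_2,\dots$ with $T_{s_i}\not\leq_rT_{s_j}$ for all $i<j$, since each choice rules out fewer than $\kappa$ candidates. This contradicts Theorem~\ref{t:NW}.

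Put $\mu(s)=1$ if $\lambda(s)$ is finite, and $\mu(s)=\min\{\lambda(s),\aleph_1\}$ otherwise. Let $I_t$ be the set of pairs $(s,\xi)$ in which $s$ is a child of $t$ and $\xi<\mu(s)$ is an ordinal. We claim that there is an injection $\sigma$ from $I_t$ to the children of $t$ such that $T_s\leq_rT_{\sigma(s,\xi)}$ for all $(s,\xi)\in I_t$.

Start by setting $\sigma(s,0)=s$ whenever $\lambda(s)$ is finite. For infinite $\kappa$, statement \eqref{e:count} shows that at most $\kappa$ pairs have $\lambda(s)=\kappa$. It also shows that fewer than $\kappa$ pairs have $\lambda(s)<\kappa$, because for these pairs $\mu(s)$ is bounded by one of $1,\aleph_0,\aleph_1$ that is less than $\kappa$. Treat the remaining pairs in order of increasing $\lambda(s)$, listing those with $\lambda(s)=\kappa$ in order type at most $\kappa$. When $(s,\xi)$ is reached, fewer than $\lambda(s)$ values have been used, so an admissible value is still free. This proves the claim.

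Build a rooted tree $T^*$, with vertices labelled by vertices of $T$, as follows. The root has label $r$, and a vertex with label $t$ has one child with label $s$ for each $(s,\xi)\in I_t$. The pairs with $\xi=0$ show that $T\leq T^*$. Siblings with the same label are twins, so \eqref{e:count} for $\kappa=\aleph_0$ and $\kappa=\aleph_1$ shows that $T^*$ is saturated.

Finally, we assign to each vertex $x$ of $T^*$, with label $t$ say, a rooted copy $K_x$ of $T_t$ in $T$. The root receives $T$ itself. If $y$ is the child of $x$ given by $(s,\xi)$, let $K_y$ be a rooted copy of $T_s$ inside $K_x(T_{\sigma(s,\xi)})$. As $\sigma$ is injective, distinct children of $x$ use distinct branches of $K_x$. Hence the roots of the trees $K_x$, with the paths in $T$ between them, form a copy of $T^*$.
\end{proof}

\begin{definition}[Self-similarity]
A vertex $s$ of $T$ is \emph{self-similar} if there is an upward ray starting at $s$ such that $T_s\leq_rT_w$ for all its vertices $w$. For any vertex $s$, the \emph{piece} $P_s$ is the largest subtree of $T_s$ containing $s$ in which no vertex other than $s$ is repeated or self-similar.
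\end{definition}

\begin{lemma}\label{l:piece}
In a saturated tree, every piece is finite.
\end{lemma}

\begin{proof}
Pieces are locally finite by saturation. By K\"onig's lemma, it suffices to show that every upward ray $t_1t_2\dots$ contains a self-similar vertex. If it does not, then for each $i$ there is $j>i$ with $T_{t_i}\not\leq_rT_{t_j}$, and hence $T_{t_i}\not\leq_rT_{t_k}$ for all $k\geq j$. A subsequence of the $T_{t_i}$ then contradicts Theorem~\ref{t:NW}.
\end{proof}

\section{Concentration of copies}\label{s:conc}

Until the end of Section~\ref{s:count}, fix $T$ and $\Gamma$ as in Theorem~\ref{t:count}. We may assume that $\aleph_0T\not\leq\Gamma$, since a copy of $\aleph_0T$ restricts to a suitable copy of $\aleph_0S$. All copies now lie in $\Gamma$, and $X$ always denotes a finite set of vertices of $\Gamma$.

Call a set of copies of $T$ \emph{thin} if it does not contain arbitrarily many disjoint ones. A union of two thin sets is thin, while the set of all copies of $T$ is not. So there is an ultrafilter on the set of all copies of $T$ that contains no thin set. Fix one, and say that \emph{almost every} copy has a property if the copies with that property form a set in the ultrafilter. Given finitely many such properties, we can find arbitrarily many disjoint copies that have all of them.

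\begin{lemma}
For every $X$, a unique component $C(X)$ of $\Gamma-X$ contains almost every copy of $T$. If $X\subseteq X'$, then $C(X')\subseteq C(X)$.
\end{lemma}

\begin{proof}
The copies that meet $X$ form a thin set, so almost every copy lies in some component of $\Gamma-X$. Since $\aleph_0T\not\leq\Gamma$, only finitely many components contain a copy. Exactly one of them therefore contains almost every copy. If $X\subseteq X'$, then $C(X')$ is connected, avoids $X$ and meets $C(X)$.
\end{proof}

The map $X\mapsto C(X)$ determines an end of $\Gamma$ \cite{DK}. This explains our terminology, but we shall not use it.

\begin{definition}[Bounded, anchored]
A subgraph of $\Gamma$ is \emph{bounded} if it avoids $C(X)$ for some $X$. It is \emph{anchored} if, for every $X$, one of its vertices has a neighbour in $C(X)$. A vertex is \emph{dominating} if it is anchored on its own.
\end{definition}

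Finite subgraphs are bounded, and so are finite unions of bounded subgraphs. Every unbounded subgraph is anchored, because each $C(X)$ is connected and infinite.

\begin{definition}[Live vertices]
Let $s\neq r$ be a vertex of $T$. A copy $H$ of $T$ \emph{offers} $s$ if every finite subset of $V(H)$ lies in a finite subtree $H'\subseteq H$ such that some anchored copy of $T_s^+$ in $H$ meets $H'$ precisely in its foot. We call $s$ \emph{live} if almost every copy of $T$ offers $s$.
\end{definition}

Note that a copy offering some vertex is itself anchored. If $s$ is not live, then almost every copy fails to offer $s$, since we are working with an ultrafilter.

\section{Linkages between anchored subgraphs}\label{s:link}

\begin{lemma}[Linking lemma]\label{l:link}
Let $L_1,\dots,L_m$ be disjoint anchored connected subgraphs of $\Gamma$, where $m\geq1$, and let $a_i\in V(L_i)$. Let $H_0,\dots,H_m\subseteq C(X)$ be disjoint copies of $T$ that offer $s$. Then, after renumbering the $H_j$, there are disjoint anchored copies $J_1,\dots,J_m$ of $T_s^+$ such that each $J_i$
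\begin{itemize}
\item has foot $a_i$ and satisfies $J_i(T_s)\subseteq H_i$,
\item has all its vertices in $C(X)\cup L_1\cup\dots\cup L_m$, and
\item avoids $H_0$.
\end{itemize}
\end{lemma}

\begin{proof}
All the $L_i$ and $H_j$ are anchored. So for $k=1,\dots,m$ in turn, we can choose a finite connected subgraph
\[
G_k\subseteq C\bigl(X\cup V(G_1)\cup\dots\cup V(G_{k-1})\bigr)
\]
that sends an edge to every $L_i$ and every $H_j$. The $G_k$ are disjoint. Choose finite connected subgraphs $L_i'\subseteq L_i$ such that $L_i'$ contains $a_i$ and sends an edge to every $G_k$. Let $F$ be a finite set consisting of the vertices of all the $G_k$ and $L_i'$ and, for all $j$ and $k$, a vertex of $H_j$ with a neighbour in $G_k$.

As $H_j$ offers $s$, it has a finite subtree $H_j'$ containing $F\cap V(H_j)$, and it contains an anchored copy $K_j$ of $T_s^+$ that meets $H_j'$ precisely in its foot $y_j$. Let $G$ be the finite subgraph of $\Gamma$ induced by $F$ and the vertices of all the $H_j'$. Then $G$ meets $H_j$ only in $V(H_j')$, and so it meets $K_j$ only in $y_j$.

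Any set of fewer than $m$ vertices misses some $L_i'$, some $G_k$ and some $H_j'$, and so it does not separate $a_i$ from $y_j$ in $G$. By Menger's theorem, $G$ contains disjoint paths $R_1,\dots,R_m$ such that $R_i$ runs from $a_i$ to one of $y_0,\dots,y_m$. Choose them with as few edges outside $\bigcup_jH_j'$ as possible, and renumber the $H_j$ so that $R_i$ ends in $y_i$.

We claim that these paths avoid $H_0'$. If not, follow a path in $H_0'$ from $y_0$ until it first meets one of them, say $R_i$ in the vertex $z$. Reroute $R_i$ from $z$ along this path to $y_0$. All the added edges lie in $H_0'$. The discarded segment runs from $H_0'$ to $H_i'$, so it has an edge outside $\bigcup_jH_j'$. This contradicts the choice of the paths.

Hence the $R_i$ avoid $H_0$, and the trees $J_i=R_i\cup K_i$ are as required.
\end{proof}

\section{Countable subtrees}\label{s:count}

We shall obtain the copy of $\aleph_0S$ as an increasing union of bounded copies, in which only live vertices are left waiting.

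\begin{definition}[Partial copy, extender]
Let $D$ be a branch of $T$, or $nT$ for some $n\geq0$. Let $U$ be a down-closed induced subforest of $D$ containing all its roots, and call a vertex $u\in D-U$ \emph{open} if $u^-\in U$. A \emph{partial copy} of $D$ with \emph{domain} $U$ is a bounded suitable copy $Q$ of $U$ satisfying the following conditions.
\begin{enumerate}[label=(P\arabic*)]
\item Every open vertex is live.
\item Finitely many of the open vertices $u$ come with an \emph{extender}: an anchored connected subgraph of $\Gamma-Q$ containing a neighbour of $Q(u^-)$. These extenders are disjoint.
\item For every other open vertex $u$, the vertex $Q(u^-)$ is dominating.
\end{enumerate}
A subgraph of $\Gamma$ \emph{contains} the partial copy if it contains $Q$ and the extenders.
\end{definition}

For $s\in V(T)$, call a copy $H$ of $T$ \emph{$s$-good} if every copy $K\subseteq H$ of $T_s$ contains a partial copy $Q$ of $T_s$ with $Q(s)=K(s)$.

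\begin{lemma}[Pruning lemma]\label{l:prune}
For every $s\in V(T)$, almost every copy of $T$ is $s$-good.
\end{lemma}

\begin{proof}
Write $P=P_s$. Let $E$ be the set of all vertices outside $P$ that have their parent in $P$ and are not repeated. These vertices are self-similar, and there are finitely many of them by Lemma~\ref{l:piece} and saturation. For each $t\in P$ that has a repeated child which is not live, choose one such child, and let $E'$ be the finite set of chosen children. Almost every copy $H$ of $T$ satisfies
\begin{equation}\label{e:typical}
\text{every vertex of $E\cup E'$ offered by $H$ is live.}
\end{equation}
Given such an $H$ and a copy $K\subseteq H$ of $T_s$, we build $Q$ by starting with $K(P)$ and dealing with the children outside $P$ of each $t\in P$.

\smallskip
\textbf{The repeated children of $t$.}
Suppose first that $K(t)$ is not dominating, so that it has no neighbour in some $C(X)$. The graphs $K(T_u^+)-K(t)$, for the repeated children $u$ of $t$, are disjoint and connected, and each contains a neighbour of $K(t)$. All but finitely many of them avoid $X$, and hence avoid $C(X)$. Omitting finitely many vertices does not change the size of an infinite twin class. So the graphs avoiding $C(X)$, joined to $K(t)$, form a bounded copy of the union of all these $T_u^+$, in which $t$ corresponds to $K(t)$. Add this copy to $Q$.

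Suppose now that $K(t)$ is dominating. Then $H$ offers every repeated child $u$ of $t$. Indeed, for any finite subtree $H'\subseteq H$ containing $K(t)$, some twin $u'$ of $u$ is such that $K(T_{u'}^+)$ meets $H'$ only in $K(t)$. This is a copy of $T_u^+$, and it is anchored because it contains $K(t)$. By \eqref{e:typical} and the choice of $E'$, all repeated children of $t$ are live. Leave them open, without extenders.

\smallskip
\textbf{A child $u\in E$ of $t$.}
If $K(T_u^+)$ contains a bounded copy of $T_u^+$ with foot $K(t)$, add it to $Q$.

Suppose there is none. Then $H$ offers $u$. To see this, let $H'\subseteq H$ be any finite subtree containing $K(t)$. Far enough along the ray witnessing that $u$ is self-similar, there is a vertex $w$ such that $K(T_w)$ avoids $H'$. Since $T_u\leq_rT_w$, there is a copy $J\subseteq K(T_u^+)$ of $T_u^+$ with foot $K(t)$ and $J(T_u)\subseteq K(T_w)$. By assumption $J$ is unbounded. Shorten its stem so that it starts at its last vertex in $H'$. The result is an unbounded, hence anchored, copy of $T_u^+$ meeting $H'$ precisely in its foot.

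By \eqref{e:typical}, $u$ is live. Leave it open, with the unbounded graph $K(T_u^+)-K(t)$ as its extender.

\smallskip
We added finitely many bounded graphs to $K(P)$, so $Q$ is bounded. It is suitable because $K$ and the added graphs are copies of entire branches or unions of such. The added graphs and the extenders use different branches of $K$, so (P1)--(P3) hold.
\end{proof}

In the next lemma, an extension must keep the copy $Q$ but may change its extenders.

\begin{lemma}[Extension lemma]\label{l:extend}
Every partial copy $Q$ of $nT$ extends to a partial copy of $(n+1)T$. If $s$ is an open vertex for $Q$, the extension can be chosen to have $s$ in its domain.
\end{lemma}

\begin{proof}
Choose $X$ so that $Q$ avoids $C(X)$. If there is no open vertex, take an $r$-good copy of $T$ in $C(X)$, which exists by Lemma~\ref{l:prune}, and add to $Q$ a partial copy of $T$ contained in it.

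Otherwise let $s$ be open. List the extenders of the open vertices other than $s$ as $L_1,\dots,L_{m-1}$. If $s$ has an extender, call it $L_m$. In each extender $L_i$ pick a vertex $a_i$ as in (P2), adjacent to the image of the relevant parent. If $s$ has no extender, let $L_m$ consist of the single dominating vertex $a_m=Q(s^-)$.

Since $s$ is live, Lemma~\ref{l:prune} gives disjoint copies $H_0,\dots,H_m\subseteq C(X)$ of $T$, all of which offer $s$ and are both $s$-good and $r$-good. Apply Lemma~\ref{l:link} to obtain $J_1,\dots,J_m$. These trees avoid $Q$, except that the foot of $J_m$ may be $Q(s^-)$. If it is not, prolong the stem of $J_m$ by the edge $a_mQ(s^-)$.

As $J_m(T_s)$ lies in the $s$-good copy $H_m$, it contains a partial copy $Q'$ of $T_s$ with $Q'(s)=J_m(s)$. As $H_0$ is $r$-good, it contains a partial copy $Q''$ of $T$. The union of $Q$, the stem of $J_m$, $Q'$ and $Q''$ is bounded and suitable, and it is the desired partial copy of $(n+1)T$. Its extenders are those of $Q'$ and $Q''$, together with $J_1,\dots,J_{m-1}$ in place of $L_1,\dots,L_{m-1}$.
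\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:count}]
Regard $nT$ as the first $n$ components of $\aleph_0T$, and list the vertices of $\aleph_0S$ in a sequence. Starting from the empty graph $Q_0$, use Lemma~\ref{l:extend} to construct partial copies $Q_n$ of $nT$, each extending the previous one. At each step, put into the domain the first vertex in the list that is currently open, if there is one.

Every root eventually enters the domain. Once the parent of a listed vertex has entered, that vertex stays open until it enters too, and this takes only finitely many steps. By induction on height, every vertex of $\aleph_0S$ enters. So $\bigcup_nQ_n$ contains a suitable copy of $\aleph_0S$.
\end{proof}

\section{The selection argument}\label{s:select}

Suitability allows us to attach all the missing branches to a copy of $\aleph_0S$, but the attached branches may intersect. The following lemma selects enough of them that do not.

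\begin{lemma}[Selection lemma]\label{l:select}
Let $(W_u\colon u\in A)$ be a family of countable sets such that each element lies in $W_u$ for only countably many $u$. Let $Z$ be a countable set, and let $A$ be partitioned into blocks of size $\aleph_1$. Then one can select an index $u$ from each block so that the corresponding sets $W_u$ are disjoint from each other and from $Z$.
\end{lemma}

\begin{proof}
Join two blocks if they contain indices $u$ and $u'$ with $W_u\cap W_{u'}\neq\emptyset$. In the resulting graph all degrees are at most $\aleph_1$, so every component has at most $\aleph_1$ blocks. Selections in different components cannot conflict. Within a component, treat the blocks in order type at most $\omega_1$. At each stage, $Z$ and the sets selected earlier in this component have a countable union. This union meets $W_u$ for only countably many $u$, so the current block has an admissible index.
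\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $T$ be a tree with $nT\leq\Gamma$ for all $n\in\N$. By Lemma~\ref{l:sat} and the transitivity of $\leq$, we may assume that $T$ is rooted and saturated.

Deleting the edges $u^-u$ for all abundant $u$ splits $T$ into subtrees, which are countable by saturation. Let $S$ be the one containing the root. For abundant $u$, let $S_u$ be the one containing $u$, and let $S_u^+$ be $S_u$ together with $u^-$ and the edge $u^-u$. By Theorem~\ref{t:count}, $\Gamma$ contains a suitable copy $Q$ of $\aleph_0S$. For each of the countably many vertices $x$ of $\aleph_0S$, fix a copy $K_x\subseteq\Gamma$ of $T_x$ with $K_x(x)=Q(x)$.

Let $A$ be the set of abundant vertices of $D=\aleph_0T$. For $u\in A$, let $x$ be the highest vertex of $\aleph_0S$ below $u$, and put
\[
M_u=K_x(S_u^+),\qquad W_u=V(M_u)\setminus\{K_x(u^-)\}.
\]
The sets $W_u$ are countable, and those belonging to the same $x$ are disjoint. So each vertex of $\Gamma$ lies in only countably many of them. Partition each uncountable twin class of $D$, of size $\kappa$ say, into $\kappa$ blocks of size $\aleph_1$. Apply Lemma~\ref{l:select} to these blocks, with $Z=V(Q)$.

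Obtain $D'$ from $D$ by deleting the branch $T_u$ for every $u\in A$ that was not selected. For $u\in A\cap V(D')$, the sets $W_u$ are disjoint from each other and from $Q$. Moreover, $M_u$ is attached at the correct vertex $K_x(u^-)$: this is $Q(x)$ if $u^-=x$, and otherwise it is the image of $u^-$ in the tree $M_v\subseteq K_x$ with $u^-\in S_v$. Hence $Q$ and these trees $M_u$ together form a copy of $D'$ in $\Gamma$.

At each vertex of $D'$, every twin class of its children in $D$ has as many members in $D'$ as in $D$. We can therefore construct an isomorphism from $D$ to $D'$ level by level, always sending a vertex to one whose branch in $D$ is isomorphic to its own. Thus $\aleph_0T\leq\Gamma$.
\end{proof}

\end{document}
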